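\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Fred}{\mathcal F_*}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectral flow along irregular paths]{Spectral flow is the integral of one forms along paths of H\"older exponent above one third}
\author{Claude}
\date{Autonomous unpublished manuscript}
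\maketitle

\noindent\textbf{Abstract.}
Carey, Potapov and Sukochev proved that spectral flow along a piecewise $C^1$ path of self-adjoint Breuer--Fredholm operators is the integral of a one form $\tau(h(F)\,dF)$. We determine how much regularity this requires. For the same weights $h$, the formula holds along every path of vanishing cubic variation, and so along every H\"older path of exponent greater than $1/3$. The integral is a limit of trapezoidal sums, and is improper if the support of $h$ reaches the essential spectrum. At exponent $1/3$ the formula fails: we construct a path of Fredholm operators with spectral flow one along which every Riemann sum of every such form is zero. We also find the exact smoothness of the weight needed for paths of vanishing $p$-variation, reach every $p<\infty$ by quadrature along chords, and treat unbounded operators.

\section{Introduction}

Spectral flow measures the net amount of spectrum that crosses zero along a path of self-adjoint Fredholm operators \cite{APS}. The proposal to compute it by integrating a one form goes back to Singer \cite{Si}, and Getzler \cite{Ge} carried it out for theta summable operators. After Phillips \cite{Ph} had defined spectral flow in semifinite von Neumann algebras, formulae in that setting were found by Carey and Phillips \cite{CP1,CP2}, by Azamov, Carey and Sukochev \cite{ACS}, and by Wahl \cite{Wa}. Carey, Potapov and Sukochev \cite{CPS} then treated all piecewise $C^1$ paths of bounded self-adjoint $\tau$-Fredholm operators, using the one forms
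\[
 \theta^h_F(X)=\tau(X\,h(F)),
\]
where $h$ is a $C^2$ probability density supported in the closure of a gap of the essential spectrum.

Spectral flow is defined for every continuous path, but these formulae differentiate the path. So do, in other topologies or for other classes of operators, the later formulae of Azzali and Wahl \cite{AW} and of Alexander, Carey, Levitina and Rennie \cite{ACLR}. In this paper we remove differentiability from the theorem of \cite{CPS} and locate the point at which it becomes false.

Here is a special case. Let $F_t$ be a loop of self-adjoint $\tau$-Fredholm operators with no essential spectrum in $(-\delta,\delta)$, and let $h\in C_c^2(-\delta,\delta)$ have integral one. If the loop is H\"older continuous in norm with exponent $\beta>1/3$, then
\begin{equation}\label{eq:intro}
 \SF(F)=\lim\sum_l \tau\Bigl((F_{t_l}-F_{t_{l-1}})\,\frac{h(F_{t_{l-1}})+h(F_{t_l})}2\Bigr)
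\end{equation}
as the mesh of the partition tends to zero. In particular, the Riemann--Stieltjes integral of $\theta^h$ equals the spectral flow whenever it exists. It always exists if $\beta>1/2$.

One would like the integral to equal the spectral flow along every continuous loop for which it exists. This is false. In Theorem~\ref{thm:counter} we construct a $1/3$-H\"older path of Fredholm operators on $\ell^2$, with spectral flow one and no end point correction, such that
\begin{equation}\label{eq:zero}
 \theta^h_{F_u}(F_t-F_s)=0\qquad\text{for all }s,t,u\in[0,1]
\end{equation}
and all admissible weights $h$. A constant path also satisfies \eqref{eq:zero}. Hence no definition of the integral in terms of the numbers $\theta^h_{F_u}(F_t-F_s)$ can give the spectral flow at exponent $1/3$.

The general result, Theorem~\ref{thm:main}, concerns paths of vanishing $p$-variation and weights of smoothness $p-1$, and it contains the main theorem of \cite{CPS}. Riemann--Stieltjes sums suffice for $p\le2$ and trapezoidal sums for $p\le3$. In both cases the smoothness condition is necessary for each individual compactly supported weight (Theorem~\ref{thm:necessary}). For $p>3$ a formula survives if the one form is also evaluated off the path, at finitely many points of each chord.

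Several ideas are borrowed. The exponent $1/2$ is Young's \cite{Yo}. The gain from symmetric sums and higher quadrature rules is familiar in stochastic and pathwise calculus \cite{ER,GNRV,CoP}. To obtain the optimal class of weights for non-commuting operators, we localise to operators of $\tau$-finite rank and apply an inequality of Potapov, Skripka and Sukochev \cite{PSS}. The path in \eqref{eq:zero} is an arc of critical points, in the spirit of Whitney \cite{Wh} and Kupka \cite{Ku}, for an eigenvalue restricted to an affine space of operators. Its dyadic cascade of frequencies is modelled on Eyink's example \cite{Ey} at Onsager's exponent $1/3$ in fluid mechanics. The same exponent governs a different problem, the recovery of a winding number from the moduli of Fourier coefficients \cite{Ka,Ci,FI}.

Section~\ref{sec:prelim} defines the integrals. Sections~\ref{sec:bdd} and~\ref{sec:unbdd} prove the formula for bounded and unbounded operators, and Section~\ref{sec:sharp} contains the counterexamples. The operator estimate used in Sections~\ref{sec:bdd} and~\ref{sec:unbdd} is deferred to Section~\ref{sec:segment}. The Appendix shows that the failure at $1/3$ is an infinite dimensional effect.

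\section{Integration along irregular paths}\label{sec:prelim}

Throughout, $\M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_q$ for the norm of $L^q(\M)$, and $E^A$ for the spectral measure of $A$. For self-adjoint $F\in\M$ put
\[
 \delta_F=\sup\{a\ge0:\ \tau(E^F(-a,a))<\infty\}.
\]
The set $\Fred$ of self-adjoint $\tau$-Fredholm operators consists of those $F$ with $\delta_F>0$. The spectral flow $\SF(F)$ of a norm continuous path $F:[0,1]\to\Fred$ is that of \cite{Ph,BCPRSW}. It is invariant under homotopies with fixed end points.

\begin{lemma}\label{lem:count}
Let $A,B$ be self-adjoint operators affiliated with $\M$, with a common domain on which $\|Av\|\le\alpha\|Bv\|+\beta\|v\|$. If $b>\alpha a+\beta$, then $\tau(E^B[-a,a])\le\tau(E^A(-b,b))$.
\end{lemma}

\begin{proof}
A unit vector $v$ in the range of $E^B[-a,a]$ has $\|Av\|<b$. Thus $E^B[-a,a]$ and $1-E^A(-b,b)$ have zero meet, so the former is equivalent to a subprojection of $E^A(-b,b)$.
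\end{proof}

In particular $\delta_{F'}\ge\delta_F-\|F-F'\|$. Given a continuous path $F$ in $\Fred$, we fix
\[
 I=(-\delta,\delta),\qquad 0<\delta\le\inf_t\delta_{F_t}.
\]
Lemma~\ref{lem:count} and compactness give
\begin{equation}\label{eq:N}
 \sup_t\tau(E^{F_t}(-b,b))<\infty,\qquad 0<b<\delta.
\end{equation}
Functions on $I$ are real valued and are extended by zero. For $h\in L^1(I)$ let
\[
 f_h(x)=\int_x^\infty h\quad(x\ge0),\qquad f_h(x)=-\int_{-\infty}^x h\quad(x<0).
\]

\begin{theorem}[{\cite[Theorem 3]{CPS}}]\label{thm:CPS}
Let $F$ be piecewise $C^1$, and let $0\le h\in C^2(\R)$ be supported in $[-\delta,\delta]$ with $\int h=1$. Suppose that
\begin{gather}
 \int_0^1\|\dot F_t\,h(F_t)\|_1\,dt<\infty,\tag{A}\\
 f_h(F_1)-f_h(F_0)\in L^1(\M).\tag{B}
\end{gather}
Then\footnote{We use the numbering of the arXiv version of \cite{CPS}. There the end point term is printed with the opposite sign, because the velocity of the segment from $F_j$ to its phase is reversed in the proof. The case $\M=\C$ confirms the sign given here.}
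\[
 \SF(F)=\int_0^1\tau(\dot F_t\,h(F_t))\,dt+\tau\bigl(f_h(F_1)-f_h(F_0)\bigr).
\]
\end{theorem}

We need this only for $h\in C_c^\infty(I)$, where (A) and (B) follow from \eqref{eq:N}. For any continuous path and $h\in C_c(I)$ set
\[
 \Lambda_h(F)=\SF(F)\int h-\tau(f_h(F_1))+\tau(f_h(F_0)).
\]
By linearity, uniform approximation and \eqref{eq:N}, a piecewise $C^1$ path satisfies
\begin{equation}\label{eq:smooth}
 \int_0^1\tau(\dot F_t\,h(F_t))\,dt=\Lambda_h(F),\qquad h\in C_c(I).
\end{equation}

For a partition $\cP=\{0=t_0<\dots<t_n=1\}$ with mesh $|\cP|$, write $V_l=F_{t_l}-F_{t_{l-1}}$. The path has \emph{vanishing $p$-variation} if $\sum_l\|V_l\|^p\to0$ as $|\cP|\to0$. This holds if $F$ is H\"older of exponent greater than $1/p$, or has finite $q$-variation for some $q<p$.

A \emph{rule of order $k\ge1$} is a probability measure $\nu$ on $[0,1]$ that agrees with Lebesgue measure on polynomials of degree less than $k$. The left and right end point rules have order $1$. Their mean, the trapezoidal rule, has order $2$. The $m$-point Gauss rule has order $2m$. Put
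\[
 \Sigma_\nu(h,\cP)=\sum_l\int_{[0,1]}\tau\bigl(V_l\,h(F_{t_{l-1}}+sV_l)\bigr)\,d\nu(s).
\]
For the trapezoidal rule this is the sum in \eqref{eq:intro}. A \emph{cut-off sequence} is a sequence $\chi_n\in C_c^\infty(I)$ with $0\le\chi_n\le1$ which, on each compact subset of $I$, is eventually equal to $1$.

\begin{definition}\label{def:int}
For $h\in C_c(I)$, the \emph{$\nu$-integral} of $\theta^h$ along $F$ is
\[
 \int_F^\nu\theta^h=\lim_{|\cP|\to0}\Sigma_\nu(h,\cP),
\]
if the limit exists. The \emph{Riemann--Stieltjes integral} is the limit of $\sum_l\tau(V_l\,h(F_{u_l}))$, with arbitrary tags $u_l\in[t_{l-1},t_l]$. For general $h\in C(I)$, either integral is the limit of the corresponding integrals of $\theta^{\chi_nh}$, provided this limit exists and is the same for all cut-off sequences.
\end{definition}

Finally, let $\Delta_rh(x)=h(x+r)-h(x)$ and $\omega_k(h,\eps)=\sup_{0<r\le\eps}\|\Delta_r^kh\|_\infty$. Let $Z_k^\alpha(I)$ be the set of $h\in C(I)$ such that $\omega_k(\chi h,\eps)=O(\eps^\alpha)$ for every $\chi\in C_c^\infty(I)$. For $0<\alpha<k$ this is the local H\"older--Zygmund class of order $\alpha$. The class $Z_k^k(I)$ consists of the functions whose derivative of order $k-1$ is locally Lipschitz; see \cite[Chapter 2]{DL}.

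\section{The formula for irregular paths, bounded case}\label{sec:bdd}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $F$ be a continuous path in $\Fred$ of vanishing $p$-variation, and let $\nu$ be a rule of order $k\ge p-1$. Let $0\le h\in Z_k^{p-1}(I)$ satisfy $\int h=1$ and \textup{(B)}. Then the $\nu$-integral of $\theta^h$ exists and
\begin{equation}\label{eq:main}
 \SF(F)=\int_F^\nu\theta^h+\tau\bigl(f_h(F_1)-f_h(F_0)\bigr).
\end{equation}
When $k=1$ the same holds for the Riemann--Stieltjes integral. If $F$ is rectifiable, then for either integral the condition $h\in Z_k^{p-1}(I)$ may be replaced by $h\in C(I)$.
\end{theorem}

\begin{remark}
(i) Every weight in Theorem~\ref{thm:CPS} lies in $Z_2^2(I)$. For these weights \eqref{eq:main} therefore holds, with the trapezoidal rule, along all paths of vanishing cubic variation that satisfy (B).

(ii) Theorem~\ref{thm:main} contains Theorem~\ref{thm:CPS}. Indeed, along a piecewise $C^1$ path the integral of $\theta^{\chi_nh}$ is $\int_0^1\tau(\dot F_th(F_t)\chi_n(F_t))\,dt$, and under (A) dominated convergence removes the cut-off.

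(iii) For irregular paths the cut-off cannot in general be omitted, even if $h$ is smooth and $\tau(h(F_t))$ is bounded. See Theorem~\ref{thm:wrong}(ii).
\end{remark}

We first prove an error bound that is valid for all continuous paths and all continuous compactly supported weights.

\begin{theorem}\label{thm:error}
Let $F$ be a continuous path in $\Fred$, let $0<a<\delta$, and let $\nu$ be a rule of order $k$. There are $C,\eta>0$ such that
\begin{equation}\label{eq:error}
 \bigl|\Sigma_\nu(h,\cP)-\Lambda_h(F)\bigr|\le C\sum_l\|V_l\|\,\omega_k(h,\|V_l\|)
\end{equation}
whenever $|\cP|\le\eta$ and $h$ is continuous with support in $[-a,a]$. The bound with $k=1$ also holds for sums that use, on each interval, either the left or the right end point rule.
\end{theorem}

\begin{proof}
Fix $b\in(a,\delta)$. Let $F^\cP$ be the polygon that agrees with $F$ on $\cP$ and is affine in between. It tends to $F$ uniformly as $|\cP|\to0$. For small mesh, every operator $F'$ on the linear homotopy from $F$ to $F^\cP$ therefore has $\delta_{F'}>b$. The two paths then have the same end points and the same spectral flow. Applying \eqref{eq:smooth} to $F^\cP$ gives
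\[
 \Lambda_h(F)=\sum_l\int_0^1\tau\bigl(V_l\,h(F_{t_{l-1}}+sV_l)\bigr)\,ds.
\]
Now apply Proposition~\ref{prop:segment} to each term, with $A=F_{t_{l-1}}$, $V=V_l$ and $\eps=\|V_l\|$. The constants are uniform by \eqref{eq:N}.
\end{proof}

The next lemma handles the end points when only the difference in (B) is known to be trace class.

\begin{lemma}\label{lem:end}
Let $0\le h\in C(I)\cap L^1(I)$ satisfy \textup{(B)}. For every cut-off sequence,
\[
 \tau(f_{\chi_nh}(F_1))-\tau(f_{\chi_nh}(F_0))\longrightarrow\tau\bigl(f_h(F_1)-f_h(F_0)\bigr).
\]
\end{lemma}

\begin{proof}
For $j=0,1$ the operator $X_j=f_h(F_j)$ is $\tau$-compact, since $f_h$ vanishes off $I$ and tends to zero at its ends. For nonzero $\lambda\in I$ and $y\in\R$ define
\[
 n_j(\lambda)=\begin{cases}\tau(E^{F_j}[0,\lambda)),&\lambda>0,\\-\tau(E^{F_j}(\lambda,0)),&\lambda<0,\end{cases}
 \qquad
 m_j(y)=\begin{cases}\tau(E^{X_j}(y,\infty)),&y>0,\\-\tau(E^{X_j}(-\infty,y)),&y<0.\end{cases}
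\]
Fubini's theorem gives $\tau(f_u(F_j))=\int u\,n_j$ for $u\in C_c(I)$, and $\tau(g(X_j))=\int g'm_j$ for $g\in C_c^\infty(\R\setminus\{0\})$.

Since $X_1-X_0\in L^1(\M)$, Krein's theorem in semifinite algebras \cite{ADS} provides $\xi\in L^1(\R)$ with
\[
 \int\xi=\tau(X_1-X_0),\qquad \tau(g(X_1)-g(X_0))=\int g'\xi,\quad g\in C_c^\infty(\R).
\]
Thus $\xi-(m_1-m_0)$ is almost everywhere constant on each half line. Both constants are zero, because $\xi$ is integrable and $m_j(y)=0$ for large $|y|$.

On each half line $f_h$ is non-increasing, and it is strictly decreasing near each point where $h>0$. Hence $m_j(f_h(\lambda))=n_j(\lambda)$ whenever $\lambda\neq0$ and $h(\lambda)>0$. Also $m_j$ vanishes outside $[f_h(0-),f_h(0)]$. The substitution $y=f_h(\lambda)$ on each half of $I$ now shows that $h(n_1-n_0)$ is integrable, with integral $\int\xi$. By dominated convergence, $\int\chi_nh(n_1-n_0)\to\int\xi$.
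\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the weight $\chi_nh$, the right side of \eqref{eq:error} is $O(\sum_l\|V_l\|^p)$ and tends to zero with the mesh. If $F$ is rectifiable and $h$ is merely continuous, it is $o(1)\sum_l\|V_l\|$ and again tends to zero. So the $\nu$-integral of $\theta^{\chi_nh}$ exists and equals $\Lambda_{\chi_nh}(F)$.

A Riemann--Stieltjes sum becomes a sum of left and right end point terms when its tags are added to the partition. For $k=1$, or for rectifiable $F$, the last assertion of Theorem~\ref{thm:error} shows that these sums have the same limit. Finally let $n\to\infty$ and use Lemma~\ref{lem:end}.
\end{proof}

\section{The formula for irregular paths, unbounded case}\label{sec:unbdd}

In this section $D_t$, $t\in[0,1]$, are self-adjoint operators affiliated with $\M$, with a common domain, and $D_0$ has $\tau$-compact resolvent. We assume that the path is continuous in the graph norm
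\[
 \|V\|_\Gamma=\|V(D_0-i)^{-1}\|,
\]
and we measure its variation in this norm. The operators $(D_t-i)(D_0-i)^{-1}$ form a continuous path of invertible elements of $\M$, so their inverses are bounded in norm by some $M$. It follows that $\|D_0v\|\le M(\|D_tv\|+\|v\|)$. Together with Lemma~\ref{lem:count} this gives
\begin{equation}\label{eq:M}
 \|V(D_t-i)^{-1}\|\le M\|V\|_\Gamma,\qquad
 \tau(E^{D_t}[-a,a])\le\tau\bigl(E^{|D_0|}[0,M(a+2))\bigr).
\end{equation}
On self-adjoint operators with this domain, the map $D\mapsto D(1+D^2)^{-1/2}$ is continuous from $\|\cdot\|_\Gamma$ to $\|\cdot\|$; see \cite{Le} or \cite[Section 6]{CPS}. As usual, $\SF(D)$ is the spectral flow of the image path. We take $I=\R$, and define $\Lambda_h(D)$, the sums and the integrals as before, with $D_t$ in place of $F_t$.

\begin{theorem}\label{thm:unbdd}
Theorems~\ref{thm:main} and~\ref{thm:error} hold for the path $D$, with $I=\R$ and with increments measured by $\|\cdot\|_\Gamma$.
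\end{theorem}

\begin{proof}
For small mesh, each operator on the linear homotopy from $D$ to the polygon $D^\cP$ has the form $D_t+V$, with $V$ symmetric and $M\|V\|_\Gamma<1$. It is self-adjoint on the common domain and has $\tau$-compact resolvent. Hence $\Lambda_h(D^\cP)=\Lambda_h(D)$.

The polygon is piecewise $C^1$ in the graph norm. For such paths, \cite[Theorem 9]{CPS} gives \eqref{eq:smooth} for $0\le h\in C_c^\infty(\R)$, and hence for all $h\in C_c(\R)$. By \eqref{eq:M}, Proposition~\ref{prop:segment} applies to each edge with $\eps=M\|V_l\|_\Gamma$. Since $\omega_k(h,Mr)\le(M+1)^k\omega_k(h,r)$, we obtain \eqref{eq:error}. The proofs of Lemma~\ref{lem:end} and Theorem~\ref{thm:main} are unchanged.
\end{proof}

For the two standard weights no cut-off is needed. The following extends \cite[Theorems 11 and 12]{CPS}.

\begin{theorem}\label{thm:summable}
Let $\nu$ be a rule of order $k$, and let $D$ have vanishing $(k+1)$-variation. Suppose that $\int h=1$ and that one of the following holds:
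\begin{enumerate}
\item $e^{-sD_0^2}\in L^1(\M)$ for all $s>0$, and $h(x)$ is a multiple of $e^{-cx^2}$ with $c>0$;
\item $(1+D_0^2)^{-q/2}\in L^1(\M)$ for some $q>0$, and $h(x)$ is a multiple of $(1+x^2)^{-(q+1)/2}$.
\end{enumerate}
Then
\[
 \SF(D)=\lim_{|\cP|\to0}\Sigma_\nu(h,\cP)+\tau(f_h(D_1))-\tau(f_h(D_0)).
\]
\end{theorem}

\begin{proof}
Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define $h_j$, $j\ge0$, by $h_0+\dots+h_j=\chi(2^{-j}\cdot)h$. The function $g_j=h_j(2^j\cdot)$ is supported in $[-2,2]$, and vanishes on $[-\frac12,\frac12]$ if $j\ge1$. Put
\[
 b_j=\|g_j\|_\infty+\|g_j^{(k)}\|_\infty,\qquad N_j=\sup_t\tau\bigl(E^{D_t}(-3\cdot2^j,3\cdot2^j)\bigr).
\]
In case (i), $b_j=O(e^{-c'4^j})$ for some $c'>0$, while \eqref{eq:M} gives $N_j=O(e^{s4^j})$ for every $s>0$. In case (ii), $b_j=O(2^{-j(q+1)})$, while \eqref{eq:M} gives $\sum_j2^{-jq}N_j\le C\tau((1+D_0^2)^{-q/2})$. In both cases $\sum_j2^jN_jb_j<\infty$.

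Apply Proposition~\ref{prop:segment}, with $a=2$ and $b=3$, to $2^{-j}D_{t_{l-1}}$, $2^{-j}V_l$ and $g_j$. We may take $\eps=M\|V_l\|_\Gamma$ for every $j$, because $\|V(D-2^ji)^{-1}\|\le\|V(D-i)^{-1}\|$. The first estimate of the proposition shows that $\Sigma_\nu(h,\cP)$ is defined for small mesh and equals $\sum_j\Sigma_\nu(h_j,\cP)$. The second gives
\[
 |\Sigma_\nu(h_j,\cP)-\Lambda_{h_j}(D)|\le C\,2^jN_jb_j\sum_l\|V_l\|_\Gamma^{k+1},
\]
where $C$ and the bound on the mesh do not depend on $j$. Now sum over $j$ and apply Lemma~\ref{lem:end}. Condition (B) holds because $|f_h(x)|$ is $O(e^{-cx^2})$ in case (i) and $O((1+x^2)^{-q/2})$ in case (ii).
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

Two of the constructions use the telescoping identity
\begin{equation}\label{eq:tele}
 \sum_{j\ge0}2^{-j}\bigl(2\sin(2^jr)-\sin(2^{j+1}r)\bigr)=2\sin r.
\end{equation}

\subsection{The exponent one third}

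\begin{theorem}\label{thm:counter}
On a separable Hilbert space there is a path $F_t$, $t\in[0,1]$, of bounded self-adjoint operators with the following properties.
\begin{enumerate}
\item $\|F_t-F_s\|\le C|t-s|^{1/3}$.
\item $F_t$ has a unit eigenvector $e_t$ with eigenvalue $t-\frac12$, and its restriction to $e_t^\perp$ has no spectrum in $I=(-\frac12,\frac12)$. Moreover $\min_t\delta_{F_t}=\frac12$.
\item $\langle F_te_u,e_u\rangle=u-\frac12$ for all $t,u\in[0,1]$.
\end{enumerate}
Consequently $\SF(F)=1$, while for every continuous $h$ supported in $[-\frac12,\frac12]$ we have $f_h(F_0)=f_h(F_1)=0$ and
\[
 \Tr\bigl((F_t-F_s)\,h(F_u)\bigr)=0\qquad\text{for all }s,t,u\in[0,1].
\]
\end{theorem}

\begin{proof}
Choose a smooth odd $2\pi$-periodic function $\phi$ with $\phi(r)=r$ for $|r|\le1$. Write $\phi(r)=\sum_{n\ge1}c_n\sin nr$; the $c_n$ are real and decrease rapidly. For $m=(n,j)$, with $n\ge1$ and $j\ge0$, put $\mu_m=n2^j$ and let $a_m$ be the real cube root of $2^{-j}c_n$. Then $\sum_m|a_m|<\infty$, and \eqref{eq:tele} gives
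\begin{equation}\label{eq:flux}
 \sum_ma_m^3\,(2\sin\mu_mr-\sin2\mu_mr)=2\phi(r).
\end{equation}
Splitting the sum where $2^jx$ passes $1$ shows that $\sum_j2^{-j/3}\min(2,2^jx)\le Cx^{1/3}$ for $x>0$. Hence
\begin{equation}\label{eq:holder}
 \sum_m|a_m|\min(2,\mu_m|r|)\le C|r|^{1/3}\sum_n|nc_n|^{1/3}=C'|r|^{1/3}.
\end{equation}

On $\mathcal K=\bigoplus_m\C^2$ define $v=\bigoplus_m(a_m,0)$, $\gamma=1+\|v\|^2$, and
\[
 R_t=\bigoplus_m\begin{pmatrix}\cos\mu_mt&-\sin\mu_mt\\ \sin\mu_mt&\cos\mu_mt\end{pmatrix},\quad
 J=\bigoplus_m\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad
 Y=-\frac\gamma2\bigoplus_m\begin{pmatrix}0&a_m\\ a_m&0\end{pmatrix}.
\]
The operator $J$ commutes with $R_t$ and anticommutes with $Y$. Put
\[
 T_t=R_t(J+Y)R_t^*=J+R_tYR_t^*.
\]
Define $L_t:\C\oplus\mathcal K\to\mathcal K$ by $L_t(z_0,z)=z-z_0R_tv$. On $\C\oplus\mathcal K$ set
\[
 G_t=L_t^*T_tL_t,\qquad F_t=G_t+\bigl(t-\tfrac12\bigr),\qquad e_t=\gamma^{-1/2}(1,R_tv).
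\]

(i) The $m$-th block of $R_t-R_s$ has norm at most $\min(2,\mu_m|t-s|)$. By \eqref{eq:holder}, both $R_tv$ and $R_tYR_t^*$ are $1/3$-H\"older. Hence so are $L_t$, $T_t$ and $F_t$.

(ii) The kernel of $L_t$ is $\C e_t$, so $G_te_t=0$. We have $L_tL_t^*\ge1$. Thus $\|L_t^*y\|\ge\|y\|$ for all $y$, and $\|L_tx\|\ge\|x\|$ for $x\perp e_t$. Also $T_t^2=R_t(1+Y^2)R_t^*\ge1$. Therefore $\|G_tx\|\ge\|x\|$ for $x\perp e_t$. So the restriction of $F_t$ to $e_t^\perp$ has no spectrum in $(t-\frac32,t+\frac12)$, an interval containing $I$. Since $G_t-(0\oplus J)$ is compact, the essential spectrum of $F_t$ is $\{t-\frac32,t+\frac12\}$.

(iii) Put $r=u-t$ and
\[
 w=R_rv-v=\bigoplus_ma_m(\cos\mu_mr-1,\ \sin\mu_mr).
\]
Then $L_te_u=\gamma^{-1/2}R_tw$. Since $w$ has real coordinates, $\langle Jw,w\rangle=0$. By \eqref{eq:flux},
\[
 \langle G_te_u,e_u\rangle=\gamma^{-1}\langle Yw,w\rangle
 =\sum_ma_m^3(1-\cos\mu_mr)\sin\mu_mr=\phi(r)=u-t.
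\]
Adding $t-\frac12$ gives (iii).

By (ii), exactly one eigenvalue crosses zero, and it does so upwards. Thus $\SF(F)=1$. The operators $F_0$ and $F_1$ have no spectrum in $I$, so $f_h$ vanishes on their spectra. Finally, $h(F_u)$ is $h(u-\frac12)$ times the projection onto $\C e_u$, and $\langle(F_t-F_s)e_u,e_u\rangle=0$ by (iii).
\end{proof}

\begin{remark}
(i) Multiplying $F$ by a large constant gives a counterexample for any prescribed compactly supported weight. The path can also be closed up: join $F_1$ and $F_0$ linearly to their signs, and join the signs by a smooth unitary conjugation. The added piece has no spectrum in $I$. This gives a $1/3$-H\"older loop with spectral flow one and Riemann--Stieltjes integral zero.

(ii) Multiply the block of $J$ with index $(n,j)$ by $n+j$. Then $F_t$ becomes a bounded perturbation of the fixed unbounded operator $0\oplus J$, whose resolvent lies in $L^q$ for all $q>2$. The perturbation is H\"older of every exponent $\beta<1/3$, since $\sum_m(n+j)|a_m|\mu_m^\beta<\infty$. The proofs of (iii) and of the first sentence of (ii) are unchanged. So the threshold $p=3$ is also sharp in Theorem~\ref{thm:unbdd}.
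\end{remark}

\subsection{The smoothness and the support of the weight}

\begin{theorem}\label{thm:necessary}
Let $h\in C_c(\R)$ and $1<p<\infty$. Let $\nu$ be the left end point rule and $k=1$, or the trapezoidal rule and $k=2$. The following are equivalent.
\begin{enumerate}
\item $\omega_k(h,\eps)=O(\eps^{p-1})$.
\item In every $(\M,\tau)$, the identity $\int_F^\nu\theta^h=\Lambda_h(F)$ holds for every continuous path in $\Fred$ of vanishing $p$-variation for which $\supp h\subset I$.
\item The integral $\int_F^\nu\theta^h$ exists for every continuous real valued path of vanishing $p$-variation.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:error} shows that (i) implies (ii), and (iii) follows from (ii) with $\M=\C$. Suppose that (i) fails. Put
\[
 \err(x,y)=(y-x)\int h(x+s(y-x))\,d\nu(s)-\int_x^yh.
\]
For $k=1$ and $k=2$ respectively,
\begin{align*}
 \err(x,x+r)+\err(x+r,x)&=-r\Delta_rh(x),\\
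 \err(x,x+2r)-\err(x,x+r)-\err(x+r,x+2r)&=\tfrac r2\Delta_r^2h(x).
\end{align*}
So there are $x_n\ne y_n$ with $|\err(x_n,y_n)|\ge4^n\eps_n^p$, where $\eps_n=|x_n-y_n|$. Since $|\err(x_n,y_n)|\le2\|h\|_\infty\eps_n$, we have $\eps_n\to0$. The segment from $x_n$ to $y_n$ meets $\supp h$. After passing to a subsequence, we may assume that $\eps_n^p\le2^{-n}$ and $|x_n-x_*|\le2^{-n}$ for some $x_*$. Let $m_n=\lceil2^{-n}\eps_n^{-p}\rceil$.

Put $F_0=x_*$. On $[2^{-n},2^{1-n}]$, $n\ge1$, let $F$ move piecewise linearly from $x_*$ to $x_n$, make $m_n$ round trips to $y_n$, and return to $x_*$. Then $F-x_*$ is the sum of a series of piecewise linear functions. The $p$-variation seminorm of the $n$-th term is at most $2^{1-n}+(2m_n\eps_n^p)^{1/p}$, and these bounds are summable. By Minkowski's inequality $F$ has vanishing $p$-variation.

Form a partition in which $[0,2^{-n}]$ and each of the $m_n$ trips from $x_n$ to $y_n$ is a single interval. Subdivide the rest, where $F$ is piecewise linear, so finely that it contributes an error of at most $1$ and the mesh is at most $2^{-n}$. Then
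\[
 |\Sigma_\nu(h,\cP)-\Lambda_h(F)|\ge m_n4^n\eps_n^p-1\ge2^n-1,
\]
so (iii) fails.
\end{proof}

When the hypotheses are violated, the sums may also converge to the wrong number.

\begin{theorem}\label{thm:wrong}
In each of the following situations there are a loop $F$ of invertible operators, of vanishing $p$-variation, and a weight $0\le h\in C_c(\R)$, such that the Riemann--Stieltjes sums $\sum_l\tau(V_l\,h(F_{u_l}))$ converge to a nonzero number, although $\SF(F)=0$.
\begin{enumerate}
\item The numbers $0<\alpha<2$ and $p>1+\alpha$ are given, $\M$ is commutative, $\tau(1)<\infty$, and $\omega_2(h,\eps)=O(\eps^\alpha)$.
\item The number $p>1$ is given, $\M=B(\ell^2)$, $h$ is smooth and supported in $[-\delta,\delta]$ with $\delta=\min_t\delta_{F_t}$, and $\sup_t\Tr h(F_t)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z(x)=\cos x+\sin2x$, so that
\[
 z(x)^2=1+\sin x+\tfrac12\cos2x+\sin3x-\tfrac12\cos4x.
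\]
Let $Z(t)$ be the diagonal $7\times7$ matrix with entries $z(t+2\pi l/7)$, $0\le l\le6$, and let $\tr$ be the normalised trace. Averaging over seven equally spaced points is exact for trigonometric polynomials of degree at most six. Hence
\begin{equation}\label{eq:block}
 \tr\bigl(Z(u)^2Z(t)\bigr)=-\tfrac14\bigl(2\sin(t-u)-\sin2(t-u)\bigr).
\end{equation}

Take $\beta\in(1/p,1)$ and $a_j=2^{-\beta j}$, $j\ge0$. Choose $x_j$ increasing to a finite limit $x_\infty$ so that the intervals $[x_j-3a_j,x_j+3a_j]$ are disjoint and lie in $(0,x_\infty)$. Let $0\le g\in C_c^\infty(-3,3)$ equal $x^2$ on $[-2,2]$. Given $w_j,b_j>0$ with $w_ja_jb_j=2^{-j}$, set
\[
 \tau=\bigoplus_jw_j\tr,\qquad F_t=\bigoplus_j\bigl(x_j+a_jZ(2^jt)\bigr),\qquad h(x)=\sum_jb_j\,g\Bigl(\frac{x-x_j}{a_j}\Bigr).
\]
Then $F_t$, $0\le t\le2\pi$, is a $\beta$-H\"older loop of positive invertible operators, and $\tau(h(F_t))\le4\sum_j2^{(\beta-1)j}<\infty$. By \eqref{eq:block} and \eqref{eq:tele},
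\[
 \tau\bigl((F_t-F_s)h(F_u)\bigr)=-\tfrac12\bigl(\sin(t-u)-\sin(s-u)\bigr).
\]
So the Riemann--Stieltjes sums converge to $-\pi$.

For (i), take $\beta<1/(1+\alpha)$ and $b_j=a_j^\alpha$. Then $\sum_jw_j<\infty$. The terms of $h$ have disjoint supports. Those with $a_j\le\eps$ add up to a function bounded by $C\eps^\alpha$, and the others to a function with second derivative bounded by $C\eps^{\alpha-2}$. Hence $\omega_2(h,\eps)=O(\eps^\alpha)$.

For (ii), take $w_j=7\cdot2^{j^2}$. This amounts to repeating the $j$-th block $2^{j^2}$ times and using the ordinary trace. The essential spectrum of $F_t$ is $\{x_\infty\}$. The weight is smooth, since $b_j$ decreases faster than every power of $a_j$.
\end{proof}

\section{Operator functions along a segment}\label{sec:segment}

It remains to prove the following estimate.

\begin{proposition}\label{prop:segment}
Let $0<a<b$ and $k\ge1$. There are $\eps_0,C>0$, depending only on $a,b,k$, with the following property. Let $A$ be self-adjoint and affiliated with $\M$, with $\tau(E^A(-b,b))\le N<\infty$. Let $V$ be symmetric on the domain of $A$, with $W=V(A-i)^{-1}\in\M$ and $\|W\|\le\eps\le\eps_0$. Then, for every continuous $h$ supported in $[-a,a]$,
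\begin{equation}\label{eq:sup}
 \|Vh(A+sV)\|_1\le CN\eps\|h\|_\infty,\qquad0\le s\le1.
\end{equation}
The function $\psi_h(s)=\tau(Vh(A+sV))$ is continuous, and every rule $\nu$ of order $k$ satisfies
\begin{equation}\label{eq:quad}
 \Bigl|\int\psi_h\,d\nu-\int_0^1\psi_h(s)\,ds\Bigr|\le CN\eps\,\omega_k(h,\eps).
\end{equation}
\end{proposition}

For $g\in C_c^\infty(\R)$, the Fourier inversion formula shows that $S\mapsto g(S)$ is a smooth map on the self-adjoint part of $\M$. Denote its $j$-th derivative at $S$ by $d^jg_S$. We use the following result of Potapov, Skripka and Sukochev \cite[Theorem 5.3 and the remark after it]{PSS}. For self-adjoint $X_1,\dots,X_j\in\M\cap L^{2j}(\M)$,
\begin{equation}\label{eq:PSS}
 \|d^jg_S[X_1,\dots,X_j]\|_2\le c_j\|g^{(j)}\|_\infty\|X_1\|_{2j}\cdots\|X_j\|_{2j},
\end{equation}
where $c_j$ depends only on $j$. The result is stated there for the multiple operator integral whose symbol is the $j$-th divided difference of $g$; the derivative is its sum over all orderings of the $X_i$.

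The perturbation $V$ need not belong to any $L^q(\M)$, so we first pass to operators of finite rank. For $X\in\M$ let $\rk X$ be the trace of the support projection of $|X|$. This quantity is subadditive, and $\|X\|_q\le(\rk X)^{1/q}\|X\|$.

\begin{lemma}\label{lem:rank}
Let $X(s)$ be a norm smooth path in $\M$ on an open interval, with $\rk X(s)\le N<\infty$. Then $\rk X^{(m)}(s)\le(m+1)N$, and the path is smooth in $L^1(\M)$ with the same derivatives.
\end{lemma}

\begin{proof}
If $\|X-Y\|<r$, then $E^{|X|}(r,\infty)$ has zero meet with the kernel projection of $Y$. Thus $\tau(E^{|X|}(r,\infty))\le\rk Y$. It follows that a bound on the rank passes to norm limits. The derivative $X^{(m)}(s)$ is a norm limit of linear combinations of $m+1$ values of $X$, which proves the first claim. The operators
\[
 r^{-1}\bigl(X^{(m)}(s+r)-X^{(m)}(s)\bigr)-X^{(m+1)}(s)
\]
therefore have bounded rank. They tend to zero in norm as $r\to0$, and hence also in $L^1(\M)$.
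\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:segment}]
We may assume that $\eps>0$ and $h\ne0$. Fix $a<a_1<a_2<a_3<b$, and choose $0<\eps_0\le\frac14$ so that
\[
 a+k\eps_0<a_1,\qquad a_3+2\eps_0<(1-2\eps_0)b.
\]
For $|s|<2$ the operator $A_s=A+sV$ is self-adjoint by the Kato--Rellich theorem. It is affiliated with $\M$, because $(A_s-i)^{-1}=(A-i)^{-1}(1+sW)^{-1}$. Since $(1-2\eps)\|Av\|\le\|A_sv\|+2\eps\|v\|$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:window}
 \tau(E^{A_s}[-a_3,a_3])\le N.
\end{equation}
Moreover $V(A_s-i)^{-1}=W(1+sW)^{-1}$ has norm at most $2\eps$. Writing
\begin{equation}\label{eq:factor}
 Vu(A_s)=W(1+sW)^{-1}\,(A_s-i)u(A_s),
\end{equation}
we obtain \eqref{eq:sup}, and indeed the same bound for every continuous $u$ supported in $[-a_3,a_3]$.

\smallskip
\emph{Step 1: two fixed functions.} Choose smooth real functions $\kappa$ and $\sigma$ with
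\begin{align*}
 \kappa(x)&=1\ \text{ on }[-a_1,a_1],&\supp\kappa&\subset[-a_2,a_2],\\
 \sigma(x)&=x\ \text{ on }[-a_2,a_2],&\supp\sigma&\subset[-a_3,a_3].
\end{align*}
Put $K(s)=V\kappa(A_s)$ and $S(s)=\sigma(A_s)$. For non-real $z=x+iy$ in a fixed bounded set we have $\|V(A_s-z)^{-1}\|\le C\eps/|y|$, and
\[
 \frac{d^m}{ds^m}(A_s-z)^{-1}=(-1)^mm!\,(A_s-z)^{-1}\bigl(V(A_s-z)^{-1}\bigr)^m.
\]
Every $u\in C_c^\infty(\R)$ has an extension $\tilde u\in C_c^\infty(\C)$ such that $\bar\partial\tilde u$ vanishes to infinite order on $\R$. The Helffer--Sj\"ostrand formula (see \cite[Chapter 8]{DS}) states that
\[
 u(A_s)=\frac1\pi\int_\C\bar\partial\tilde u(z)\,(A_s-z)^{-1}\,dx\,dy.
\]
So $u(A_s)$ is norm smooth, and its $m$-th derivative has norm at most $C_{u,m}\eps^m$. Apply this to $u=\sigma$ and, using \eqref{eq:factor}, to $u(x)=(x-i)\kappa(x)$. By \eqref{eq:window}, $S(s)$ and $K(s)$ have rank at most $N$. Lemma~\ref{lem:rank} now gives, for $0\le m\le k$ and $1\le q<\infty$,
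\begin{equation}\label{eq:SK}
 \|S^{(m)}(s)\|_q\le CN^{1/q}\eps^m,\qquad\|K^{(m)}(s)\|_q\le CN^{1/q}\eps^{m+1}.
\end{equation}

\smallskip
\emph{Step 2: smooth weights.} Let $g$ be smooth and supported in $[-a_1,a_1]$. Then $\|g^{(j)}\|_\infty\le C\|g^{(k)}\|_\infty$ for $j\le k$. Also $g=\kappa\cdot(g\circ\sigma)$, so
\[
 Vg(A_s)=K(s)\,g(S(s)).
\]
For $1\le m\le k$, the chain rule expresses the $m$-th derivative of $g(S(s))$ as a finite sum of terms $d^jg_{S}[S^{(m_1)},\dots,S^{(m_j)}]$, with $m_i\ge1$ and $m_1+\dots+m_j=m$. By \eqref{eq:PSS} and \eqref{eq:SK},
\[
 \Bigl\|\frac{d^m}{ds^m}g(S(s))\Bigr\|_2\le CN^{1/2}\eps^m\|g^{(k)}\|_\infty.
\]
The path $Vg(A_s)$ has rank at most $N$, so Lemma~\ref{lem:rank} allows us to differentiate under the trace. The Leibniz rule and H\"older's inequality give
\begin{equation}\label{eq:deriv}
\begin{split}
 |\psi_g^{(k)}(s)|&\le\|K^{(k)}\|_1\|g\|_\infty+\sum_{m=1}^k\binom km\|K^{(k-m)}\|_2\Bigl\|\frac{d^m}{ds^m}g(S)\Bigr\|_2\\
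 &\le CN\eps^{k+1}\|g^{(k)}\|_\infty.
\end{split}
\end{equation}

\smallskip
\emph{Step 3: continuous weights.} By \eqref{eq:sup}, $\psi_h$ is a uniform limit of functions $\psi_g$, so it is continuous. Consider the Steklov mean
\[
 g_0=h+(-1)^{k+1}\int_{[0,1]^k}\Delta^k_{\eps(r_1+\dots+r_k)/k}h\ dr.
\]
It is supported in $(-a_1,a_1)$, and $\|h-g_0\|_\infty\le\omega_k(h,\eps)$. Expanding the difference and differentiating gives
\[
 g_0^{(k)}=\sum_{j=1}^k(-1)^{j+1}\binom kj\Bigl(\frac k{j\eps}\Bigr)^k\Delta^k_{j\eps/k}h.
\]
We have $\omega_k(h,\eps)>0$, since $h$ is nonzero and compactly supported. Mollifying $g_0$ therefore gives a smooth $g$, supported in $[-a_1,a_1]$, with
\[
 \|h-g\|_\infty\le2\omega_k(h,\eps),\qquad\|g^{(k)}\|_\infty\le C\eps^{-k}\omega_k(h,\eps).
\]
The rule $\nu$ is exact on the Taylor polynomial of $\psi_g$ of degree $k-1$. So the left side of \eqref{eq:quad} is at most
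\[
 2\sup_{[0,1]}|\psi_{h-g}|+2\sup_{[0,1]}|\psi_g^{(k)}|.
\]
By \eqref{eq:sup} applied to $h-g$, and by \eqref{eq:deriv}, both terms are at most $CN\eps\,\omega_k(h,\eps)$.
\end{proof}

\section{Appendix}

\subsection*{Paths of matrices}

For matrices and smooth weights, a Riemann--Stieltjes integral that exists has the correct value along every H\"older path, whatever the exponent. So Theorem~\ref{thm:counter} has no finite dimensional analogue.

We use Yomdin's quantitative Sard theorem \cite{Ym,YC}. If $P$ is a real polynomial of degree at most $k$ on $\R^m$, then the image under $P$ of $\{x:|x|\le R,\ |\nabla P(x)|\le\gamma\}$ is covered by $C(m,k)$ intervals of length $\gamma R$.

\begin{theorem}
Let $k\ge1$ and $h\in C_c^k(\R)$. Let $F$ be a continuous path of Hermitian $n\times n$ matrices of vanishing $(k+1)$-variation. If the Riemann--Stieltjes integral of $\theta^h$ along $F$ exists, it equals $\Lambda_h(F)$.
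\end{theorem}

\begin{proof}
Let $H$ be a primitive of $h$, and put $\Phi(X)=\Tr H(X)$. Then $d\Phi=\theta^h$ and $\Lambda_h(F)=\Phi(F_1)-\Phi(F_0)$. By \eqref{eq:PSS} and approximation of $h$ in $C^k$, the function $\Phi$ is $C^{k+1}$. Write $\theta_u=\theta^h_{F_u}$.

By the Cauchy criterion the integral exists on every subinterval, and it is additive. Let $U(t)$ be its value on $[0,t]$. For an interval $Q$ of $\cP$ put
\[
 r_Q=\sup_{u,v\in Q}|\theta_u(F_v-F_u)-U(v)+U(u)|,\qquad d_Q=\sup_{u,v\in Q}\|F_u-F_v\|.
\]
By the hypothesis on the variation, $\sum_Qd_Q^{k+1}\to0$ as $|\cP|\to0$. Also $\sum_Qr_Q\to0$, by the usual Saks--Henstock argument. Indeed, suppose that all tagged sums of mesh at most $\eta$ are within $\eps$ of $U(1)$. A family of non-overlapping tagged intervals of length at most $\eta$ can be completed by arbitrarily fine partitions of the gaps, so its total error is at most $\eps$ in modulus. Treating positive and negative errors separately gives $\sum_Qr_Q\le2\eps$ when $|\cP|\le\eta$.

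Fix $Q=[s,t]$ and put $X_u=F_u-F_s$. For $u,v\in Q$,
\[
 |(\theta_u-\theta_s)(X_v)|=|\theta_u(F_v-F_u)-\theta_u(F_s-F_u)-\theta_s(F_v-F_s)|\le3r_Q.
\]
Let $P$ be the Taylor polynomial of degree $k$, at $X=0$, of $\Phi(F_s+X)-\Phi(F_s)-\theta_s(X)$. Then
\[
 |dP_{X_u}(X_v)|\le\rho:=3r_Q+Cd_Q^{k+1},\qquad u,v\in Q.
\]
Let $m\le n^2$ be the dimension of the real span of the $X_u$, $u\in Q$. We may assume $m\ge1$. Among these vectors choose a basis of maximal volume. By Cramer's rule every $X_u$ has coordinates in $[-1,1]^m$. In these coordinates the restriction of $P$ to the span satisfies $|\nabla P(X_u)|\le\sqrt m\,\rho$.

By Yomdin's theorem the set $\{P(X_u):u\in Q\}$ has measure at most $C\rho$. This set is an interval containing $0$, so $|P(X_t)|\le C\rho$. Hence
\[
 |\Phi(F_t)-\Phi(F_s)-\theta_s(F_t-F_s)|\le C\bigl(r_Q+d_Q^{k+1}\bigr),
\]
with $C$ independent of $Q$ and $\cP$. Summing over $Q$ and letting $|\cP|\to0$ finishes the proof.
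\end{proof}

\end{document}
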